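\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\Def{\medskip\noindent\textbf{Definition: }}
\newcommand\rem{\medskip\noindent\textbf{Remark: }}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\ad{\operatorname{ad}}
\newcommand\DC{\mathrm{DC}_\omega}
\newcommand\om[1]{\langle #1,\omega\rangle}
\newcommand\off[1]{[\![#1]\!]}

\title{Reducibility of quasiperiodic cocycles under and beyond the Brjuno-R\"ussmann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We study analytic $sl(2,\R)$ cocycles close to a constant, with any number $d$ of frequencies. For a Brjuno frequency, we prove analytic reducibility under an exponential condition on the rotation number, with a smallness threshold independent of that number. For a much larger class of frequencies, containing all those with at most exponentially small divisors, we prove that a diophantine rotation number implies smooth conjugacy to a cocycle of rotations. Finally, for every $d\geq3$ we construct frequencies whose Brjuno integral diverges arbitrarily slowly and for which even continuous reducibility fails, at a diophantine rotation number. Thus the Brjuno condition, which is known to be superfluous for $d=2$, cannot be dropped for $d\geq 3$.

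\tableofcontents

\section{Introduction}

Let $\omega\in\R^d$, $d\geq2$, be rationally independent and let $\T^d=\R^d/2\pi\Z^d$. A continuous map $A:\T^d\to sl(2,\R)$ generates a quasiperiodic cocycle through the equation
$$X'(t,\theta)=A(\theta+t\omega)X(t,\theta).$$
Writing $\partial$ for the derivative in the direction $\omega$, a change of variables $Z$ transforms $A$ into
$$Z^*A=Z^{-1}AZ-Z^{-1}\partial Z.$$
The cocycle is \emph{reducible} in a class of functions if $Z^*A$ is constant for some $Z$ of that class, defined on $2\T^d=\R^d/4\pi\Z^d$. It is \emph{rotations reducible} if $Z^*A$ can be made $so(2,\R)$-valued. We consider systems $A+F$ with $A$ constant and $F$ small in the space $C^\omega_r$, whose norm is $|F|_r=\sum_k\|\hat F(k)\|e^{r|k|}$, with $|k|=\sum_j|k_j|$.

\bigskip\noindent
Two families of small divisors are involved. Those of the frequency are measured by
$$\Psi(t)=\max_{0<|k|\leq t}\frac1{|\om k|},\qquad \beta(\omega)=\limsup_{t\to\infty}\frac{\log\Psi(t)}t .$$
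One calls $\omega$ a \emph{Brjuno vector} if it satisfies the Brjuno-R\"ussmann condition
\begin{equation}\label{BR}\int_1^\infty\frac{\log\Psi(t)}{t^2}\,dt<\infty ,\end{equation}
which implies $\beta(\omega)=0$. Those of the rotation number $\rho$ are measured by
$$\delta(\rho)=\limsup_{|k|\to\infty}\frac{-\log|2\rho-\om k|}{|k|}.$$
We write $\rho\in\DC(\kappa,\tau)$, and call $\rho$ diophantine with respect to $\omega$, if $|2\rho-\om k|\geq\kappa(1+|k|)^{-\tau}$ for all $k\in\Z^d$.

For diophantine $\omega$, after the work of Dinaburg and Sinai \cite{DS}, Eliasson \cite{El92} proved reducibility for all diophantine or rational rotation numbers. Our starting point is the following extension \cite{CM}.

\begin{thm}[Chavaudret-Marmi]\label{CMthm}
Let $\omega$ be a Brjuno vector, and suppose that the small divisors of $\rho(A+F)$ are at least $\kappa/g(|k|)$, where $g$ is increasing and $\int_1^\infty t^{-3/2}\log g(t)\,dt<\infty$. If $|F|_r$ is below a threshold, which depends on $\rho(A+F)$, then $A+F$ is analytically reducible.
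\end{thm}

\noindent
For elliptic $A$, Bounemoura, Chavaudret and Liang \cite{BCL} replaced $t^{-3/2}$ by $t^{-2}$, again with a threshold depending on the arithmetic of $\rho$. Almost reducibility under conditions of Brjuno type is studied in \cite{CC}. For diophantine frequencies and in discrete time, Ge, You and Zhou \cite{GYZ} showed that it is enough for $\delta(\rho)$ to be smaller than the width of analyticity, and that this condition is optimal.

\bigskip\noindent
Less is known about the frequency. A theorem valid for every $r>0$ requires $\beta(\omega)=0$ \cite[Theorem 2]{BCL}. For $d=2$ and diophantine $\rho$ this is also sufficient, because analytic rotations reducibility then holds for every $\omega$, by Hou and You \cite{HY} (see Avila, Fayad and Krikorian \cite{AFK} for discrete time). For $d\geq3$ the necessity of \eqref{BR} is left open in \cite{BCL}. Bounemoura \cite[\S3.5]{Bo} states the problem and expects that no condition of Brjuno type is needed. The closest result beyond \eqref{BR} is that of Hou, Wang and Zhou \cite{HWZ}. They obtain, in discrete time, smooth rotations reducibility for ``weak Liouvillean'' frequencies, whose divisors are diophantine outside one fixed lattice of rank two, and for a special family with $\beta=\infty$.

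\bigskip\noindent
Our first result removes both restrictions on the rotation number in Theorem \ref{CMthm}.

\begin{thm}\label{thmA}
Let $\omega$ be a Brjuno vector, $A\in sl(2,\R)$ and $0<r'<r$. There is $\epsilon_0>0$, depending only on $\omega,\|A\|,r,r'$, such that if $F\in C^\omega_r(\T^d,sl(2,\R))$ satisfies
\begin{enumerate}
\item $|F|_r\leq\epsilon_0$,
\item $\delta(\rho)<r'$, where $\rho=\rho(A+F)$,
\end{enumerate}
then $A+F$ is reducible in $C^\omega_s$ for every $s\in(0,r'-\delta(\rho))$.
\end{thm}

\noindent
The rotation numbers of \cite{CM,BCL}, and the rational ones $\om k/2$, all have $\delta(\rho)=0$. The condition of \cite{GYZ} is thus extended from diophantine to Brjuno frequencies. As in \cite{BCL,GYZ}, the threshold depends on the size of $A$. This dependence is not listed in \cite{CM}, but without it a constant diagonal conjugation would make the statement apply to Schr\"odinger equations with arbitrarily large potential.

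\bigskip\noindent
Our second result dispenses with the Brjuno condition, in every dimension, at the price of a weaker conclusion.

\begin{thm}\label{thmB}
Suppose that $\log\Psi(t)\leq t^U$ for some $U\geq1$ and all large $t$; this holds whenever $\beta(\omega)<\infty$. Let $A\in sl(2,\R)$ and $r,\kappa,\tau>0$. There is $\epsilon_0>0$, depending only on $\omega,A,r,\kappa,\tau$, such that if $F\in C^\omega_r(\T^d,sl(2,\R))$ satisfies
\begin{enumerate}
\item $|F|_r\leq\epsilon_0$,
\item $\rho(A+F)\in\DC(\kappa,\tau)$,
\end{enumerate}
then $A+F$ is $C^\infty$ rotations reducible. For $A\in so(2,\R)$, $\epsilon_0$ does not depend on $A$.
\end{thm}

\noindent
Weak Liouvillean frequencies satisfy this hypothesis, but here nothing is assumed about the position of the resonances. Our third result shows that the conclusion cannot be improved to reducibility, and answers the question of \cite{Bo,BCL}: condition \eqref{BR} cannot be replaced by any rate of divergence.

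\begin{thm}\label{thmC}
Let $d\geq3$ and let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There are a rationally independent $\omega\in\R^d$ with
$$\beta(\omega)=0,\qquad \int_1^T\frac{\log\Psi(t)}{t^2}\,dt\leq\varphi(T)\quad\text{for all large }T,$$
and $A\in so(2,\R)$ with $\rho(A)$ diophantine with respect to $\omega$, which have the following property. For all $r,\epsilon>0$ there is $F\in C^\omega_r(\T^d,sl(2,\R))$ such that $|F|_r\leq\epsilon$, $\rho(A+F)=\rho(A)$, and $A+F$ is not reducible by any continuous change of variables.
\end{thm}

\noindent
These cocycles are not analytically rotations reducible either, since an analytic $so(2,\R)$-valued system is reducible when $\beta(\omega)=0$. So $C^\infty$ cannot be replaced by $C^\omega$ in Theorem \ref{thmB}. We do not claim that reducibility fails for every non-Brjuno vector.

As an application of Theorem \ref{thmB}, the absolutely continuous spectrum found in \cite{DS} persists for Liouvillean frequencies.

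\begin{cor}\label{corAC}
Let $\omega$ be as in Theorem \ref{thmB} and let $V:\T^d\to\R$ be analytic. For every $\theta$, the operator $-\frac{d^2}{dt^2}+V(\theta+t\omega)$ has absolutely continuous spectrum in every half-line $[E_0,\infty)$.
\end{cor}

\noindent
The three proofs share one step, given in section \ref{step}. For Theorem \ref{thmA} we do not remove a resonance $k$ by the rotation of \cite{MP,El92}, whose norm is exponential in $|k|$. We keep the resonant mode in the normal form and diagonalize it when the next resonance occurs, at a cost polynomial in the small divisors. Theorem \ref{thmB} rests on the fact that $\Psi$ cannot make $d$ large jumps at polynomially related scales (Lemma \ref{plateau}). Both are proved in section \ref{iter}.

Theorem \ref{thmC} is proved in section \ref{counter}, by successive conjugations in the spirit of \cite{AK}. A very small divisor $\om{k_n}$ produces a factor $e^{iB_n}$ in the conjugation, with relatively large harmonics at high multiples of $k_n$. Two perturbations of much lower order, both nearly resonant with $\rho$, transfer one of these harmonics to the next resonance $k_{n+1}$. Each transfer uses up a width of analyticity comparable to one term of the Brjuno sum.

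\section{The basic step}\label{step}

In this section we describe our normal forms and show how to remove the non resonant part of a perturbation.

\subsection{Definitions and notations}

Let $e_k(\theta)=e^{i\langle k,\theta\rangle}$. By a constant conjugation we replace $sl(2,\R)$ and $SL(2,\R)$ by $su(1,1)$ and $SU(1,1)$. A system then reads $aH+\off f$, with $a$ real, $f$ complex and
$$H=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \off f=\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix};$$
$so(2,\R)$ corresponds to $f=0$. For a real function $B$,
\begin{equation}\label{gauge}(e^{BH})^*(aH+\off f)=(a-\partial B)H+\off{e^{-iB}f}.\end{equation}

\Def The rotation number of $aH+\off f$ is $\rho=\lim_{t\to\infty}\frac1t\arg z(t)$, where $z\neq0$ solves $z'=\frac i2az+f\bar z$ along an orbit.

\medskip\noindent
It is continuous in the uniform topology and invariant under conjugations homotopic to a constant (see \cite{JM,El92}). Since $(\arg z)'=a/2+\operatorname{Im}(f\bar z/z)$,
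\begin{equation}\label{rot}|2\rho-\hat a(0)|\leq2\sup|f|.\end{equation}

\Def A \emph{weight} is a seminorm $w$ on $\R^d$. We set $|f|_w=\sum_k|\hat f(k)|e^{w(k)}$. For a matrix we add the norms of the entries in each row and take the largest sum.

\medskip\noindent
These are Banach algebra norms. One has $|aH+\off f|_w=\frac12|a|_w+|f|_w$, and $|Z^{-1}|_w=|Z|_w$ for $SU(1,1)$-valued $Z$. From now on $|\cdot|_r$ denotes the norm with $w(k)=r|k|$, which is equivalent to the one in the introduction.

\Def The Fourier modes of $a$ and of $f$ are the \emph{diagonal} and the \emph{off-diagonal modes} of $aH+\off f$. A \emph{truncation} is a projection $\Pi$ which keeps a finite symmetric set of diagonal modes and a finite set of off-diagonal modes.

\medskip\noindent
Both $\Pi$ and $1-\Pi$ have norm at most $1$. If $w-w'\geq c$ on all the modes of $G$, then $|G|_{w'}\leq e^{-c}|G|_w$.

\subsection{Systems with one resonance}

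\Def A \emph{one-mode system} with label $k\in\Z^d$ is a system
$$\Lambda=\om kH+S,\qquad S=aH+\off{fe_k},\quad a\in\R,\ f\in\C .$$
Its \emph{exponent} $\mu$ is a square root of $a^2-4|f|^2$, taken with the sign of $a$ if it is real.

\medskip\noindent
By \eqref{gauge}, $\Lambda$ is reduced to a constant by $e^{\langle k,\theta\rangle H}$, which is defined on $2\T^d$. When $\mu$ is real and non zero there is a cheaper reduction.

\begin{lem}\label{diag}
If $\mu\in\R\setminus\{0\}$, there is $P:\T^d\to SU(1,1)$, homotopic to a constant, such that $P^*\Lambda=(\om k+\mu)H$ and, for every weight $w$,
$$|P-Id|_w\leq 2|f|e^{w(k)}/|\mu|.$$
\end{lem}

\dem Let $c=\sqrt{(a+\mu)/2\mu}\geq1$ and $P=c\,Id+\off{ife_k/c\mu}$. Then $c^2-1=|f|^2/c^2\mu^2$, so $\det P=1$ and $c-1\leq|f|/|\mu|$. Direct computation gives $SP=\mu PH$ and $\partial P=\om k[H,P]$, whence the formula for $P^*\Lambda$. The diagonal of $P$ is constant, so $P$ is homotopic to a constant. $\Box$

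\subsection{The linearized homological equation}

To a system $\Lambda$ we associate the operator $\cL=\partial-\ad\Lambda$. If $\Lambda=\lambda H$ is constant, $\cL$ multiplies the diagonal mode $m$ by $i\om m$ and the off-diagonal mode $m$ by $i(\om m-\lambda)$. For one-mode systems, let $\Pi_{k,M}$ keep the diagonal modes $m$ and the off-diagonal modes $k+m$, for $0<|m|\leq M$.

\begin{prop}\label{lin}
Let $\Lambda$ be a one-mode system as above and $0<\gamma\leq1\leq\Gamma$. Suppose that $|S|_w\leq\Gamma$, and that $|\om m|\geq\gamma$ and $|\om m-\mu|\geq\gamma$ for $0<|m|\leq M$. Then $\cL$ is a bijection of the range of $\Pi_{k,M}$, and its inverse has norm at most $7\Gamma^2\gamma^{-3}$.
\end{prop}

\dem Write $\cL=D-T$ with $D=\partial-\om k\ad H$ and $T=\ad S$. Both preserve the range of $\Pi_{k,M}$, and they commute because $DS=0$. Since $T^3=-\mu^2T$,
$$(D-T)(D^2+\mu^2+DT+T^2)=D(D^2+\mu^2).$$
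The operator $D$ multiplies the diagonal mode $m$ and the off-diagonal mode $k+m$ by $i\om m$. Hence $\|D^{-1}\|\leq\gamma^{-1}$ and $\|(D^2+\mu^2)^{-1}\|\leq\gamma^{-2}$. As $\|T\|\leq2\Gamma$, we get $\|\cL^{-1}\|\leq\gamma^{-1}+2\Gamma\gamma^{-2}+4\Gamma^2\gamma^{-3}$. $\Box$

\subsection{The full homological equation}

The next statement is a version of the elimination lemma of Hou and You \cite{HY}. We include a proof because we need the second order term.

\begin{prop}\label{full}
Let $\Pi$ be a truncation. Suppose that $\cL=\partial-\ad\Lambda$ is a bijection of its range, with inverse of norm at most $1/\gamma$ for $|\cdot|_w$. If $|G|_w\leq\epsilon\leq\gamma/100$, there are $su(1,1)$-valued $X$ and $R$, depending continuously on $G$, such that
$$(e^X)^*(\Lambda+G)=\Lambda+R,\qquad \Pi R=0,$$
\begin{equation}\label{first}|X|_w\leq2\epsilon/\gamma,\qquad |R|_w\leq2\epsilon,\qquad |R-(1-\Pi)G|_w\leq10\epsilon^2/\gamma .\end{equation}
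Moreover, with $X_1=\cL^{-1}\Pi G$ and an absolute implied constant,
\begin{equation}\label{second}R=(1-\Pi)\Big(G-[X_1,G]+\tfrac12[X_1,\Pi G]\Big)+O(\epsilon^3/\gamma^2).\end{equation}
\end{prop}

\dem For $Y$ in the range of $\Pi$ let $X=\cL^{-1}Y$. Since $\cL$ is a derivation, $e^{-X}\cL(e^X)=\int_0^1e^{-t\ad X}Y\,dt$. Therefore
$$(e^X)^*(\Lambda+G)=\Lambda+G-Y+Q(Y),$$
$$Q(Y)=(e^{-\ad X}-1)G-\int_0^1(e^{-t\ad X}-1)Y\,dt .$$
On the ball $|Y|_w\leq2\epsilon$ we have $\|\ad X\|\leq4\epsilon/\gamma\leq1/25$. There $Q$ is bounded by $10\epsilon^2/\gamma$ and has Lipschitz constant at most $10\epsilon/\gamma$. So $Y\mapsto\Pi(G+Q(Y))$ is a contraction of this ball, uniformly in $G$. Its fixed point gives $X$ and $R=(1-\Pi)(G+Q(Y))$, and \eqref{first} holds. Finally $Y=\Pi G+O(\epsilon^2/\gamma)$ and $Q(Y)=-[X,G]+\frac12[X,Y]+O(\epsilon^3/\gamma^2)$, which gives \eqref{second}. $\Box$

\section{Iteration, reducibility and rotations reducibility}\label{iter}

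\subsection{Iteration for a Brjuno frequency}

In this subsection and the next we work under the following hypothesis.

\begin{ass}\label{assB} The vector $\omega$ satisfies \eqref{BR}.\end{ass}

\noindent
Fix $A$ and $0<r'<r$, and let $\Gamma=|A|_r+2$. For $n\geq n_0\geq1$ put
$$N_n=4^n,\qquad\gamma_n=\frac{4^{-n}}{\Psi(4N_n)},\qquad r_{n_0}=r,\qquad r_{n+1}=r_n-\frac{8|\log\gamma_{n+1}|}{N_n}.$$
Thus $\gamma_{n+1}\leq\gamma_n/4$ and
\begin{equation}\label{four}|\om m|\geq4\gamma_n\qquad\text{for }0<|m|\leq4N_n.\end{equation}
Since $\Psi$ is monotone, Assumption \ref{assB} gives $\sum|\log\gamma_{n+1}|/N_n<\infty$. We fix $n_0$ so large that $\gamma_{n_0}\leq(10\Gamma)^{-4}$ and $r_n>r'$ for all $n$, and we let $\epsilon_0=\gamma_{n_0}^8$.

\begin{prop}\label{iterB}
Let $|F|_r\leq\epsilon_0$ and $\rho=\rho(A+F)$. For $n\geq n_0$ there are one-mode systems $\Lambda_n=\om{k_n}H+S_n$, with $S_n=a_nH+\off{f_ne_{k_n}}$ and exponent $\mu_n$, and maps $Z_n$ homotopic to a constant, such that
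$$Z_n^*(A+F)=\Lambda_n+G_n,\qquad|G_n|_{r_n}\leq\gamma_n^8,\qquad|k_n|\leq N_n,\qquad|S_n|_{r_n}\leq\Gamma .$$
One has $Z_{n+1}=Z_nP_ne^{X_n}$ with $|X_n|_{r_n}\leq\gamma_n^2$, and each step is of one of two kinds:
\begin{enumerate}
\item (non resonant) $P_n=Id$, $k_{n+1}=k_n$ and $|S_{n+1}-S_n|_{r_n}\leq\gamma_n^5$;
\item (resonant) $P_n$ is given by Lemma \ref{diag} for $\Lambda_n$, and
$$0<|2\rho-\om{k_n}|\leq2|\mu_n|,\qquad |S_{n+1}|_{r_n}\leq\gamma_n .$$
\end{enumerate}
\end{prop}

\dem Start with $k_{n_0}=0$, $S_{n_0}=A$ and $Z_{n_0}=Id$. Suppose that step $n$ has been reached.

\medskip\noindent
\textbf{First case:} $|\mu_n-\om m|\geq\gamma_n$ for all $0<|m|\leq2N_n$. Let $P_n=Id$, $k_{n+1}=k_n$ and $\tilde S=S_n$.

\medskip\noindent
\textbf{Second case:} $|\mu_n-\om m|<\gamma_n$ for some $0<|m|\leq2N_n$. As $\mu_n$ is real or purely imaginary, \eqref{four} shows that it is real and that $|\mu_n|\geq3\gamma_n$. Lemma \ref{diag} gives $P_n$, with $|P_n|_{r_n}\leq\Gamma/\gamma_n$. Let $k_{n+1}=k_n+m$ and $\tilde S=(\mu_n-\om m)H$.

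\medskip\noindent
In both cases $|k_{n+1}|\leq3N_n$ and
$$(Z_nP_n)^*(A+F)=\om{k_{n+1}}H+\tilde S+\tilde G,\qquad|\tilde G|_{r_n}\leq\Gamma^2\gamma_n^6 .$$
In the second case \eqref{rot} gives $|2\rho-\om{k_n}-\mu_n|\leq\gamma_n$, hence $0<|2\rho-\om{k_n}|\leq2|\mu_n|$.

Let $M=N_n+|k_{n+1}|$. Proposition \ref{lin} applies to $\om{k_{n+1}}H+\tilde S$ with $\gamma=\gamma_n$. Indeed, in the first case $M\leq2N_n$. In the second case $M\leq4N_n$ and the new exponent has modulus less than $\gamma_n$, so \eqref{four} suffices. Proposition \ref{full}, with $\Pi=\Pi_{k_{n+1},M}$, now gives $X_n$ and $R$ with
$$|X_n|_{r_n}\leq14\Gamma^4\gamma_n^3\leq\gamma_n^2,\qquad|R|_{r_n}\leq2\Gamma^2\gamma_n^6\leq\gamma_n^5 .$$
We obtain $S_{n+1}$ by adding to $\tilde S$ the diagonal mode $0$ and the off-diagonal mode $k_{n+1}$ of $R$. The rest of $R$ is $G_{n+1}$. Its modes have length greater than $N_n$, so $|G_{n+1}|_{r_{n+1}}\leq e^{-(r_n-r_{n+1})N_n}=\gamma_{n+1}^8$. Finally $|S_{n+1}|_{r_{n+1}}\leq\max(|A|_r,1)+\sum_j\gamma_j^5\leq\Gamma$. $\Box$

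\subsection{Reducibility theorem}

We now prove Theorem \ref{thmA}. As in \cite{GYZ}, the point is to compare the decay of a resonant coefficient with the corresponding divisor of $\rho$.

\medskip
\dem Let $0<s<r'-\delta(\rho)$. There is $c>0$ such that $|2\rho-\om k|\geq ce^{-(r'-s)|k|}$ whenever the left side is not zero. Let $n'<n$ be two consecutive resonant steps. By Lemma \ref{diag} and Proposition \ref{iterB},
$$|P_n-Id|_s\leq\frac4c|f_n|e^{r'|k_n|}\leq\frac4c|S_n|_{r'}\leq\frac4c\Big(\gamma_{n'}+\sum_{j>n'}\gamma_j^5\Big)\leq\frac8c\gamma_{n'} .$$
Hence $\sum_n(|P_n-Id|_s+|X_n|_s)<\infty$, and $Z_n$ converges in $C^\omega_s$ to some $Z$.

If there are finitely many resonant steps, $k_n$ is eventually constant and $S_n$ converges. Then $Z^*(A+F)$ is a one-mode system, which is reduced by a trigonometric polynomial on $2\T^d$. Otherwise $S_n\to0$, so $\om{k_n}\to2\rho$ by \eqref{rot}, and $Z^*(A+F)=2\rho H$. $\Box$

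\subsection{Good scales of a Liouvillean frequency}

For the rest of this section, Assumption \ref{assB} is replaced by a much weaker one.

\begin{ass}\label{assU} There is $U\geq1$ such that $\log\Psi(t)\leq t^U$ for all large $t$.\end{ass}

\begin{lem}\label{plateau}
Let $D=(4U)^d$. For every large $K$ there is $N\in[K^{1/D},K]$ such that $\log\Psi(N)\leq\sqrt N$.
\end{lem}

\dem For $0\leq j\leq d$ let $t_j=K^{(4U)^{j-d}}$, and choose $k_j$ with $0<|k_j|\leq t_j$ and $|\om{k_j}|=1/\Psi(t_j)$. These $d+1$ vectors satisfy a non trivial relation $\sum c_jk_j=0$. By Cramer's rule and Hadamard's inequality we can take integers $c_j$ with $|c_j|\leq K^d$. Let $j$ be the first index with $c_j\neq0$. Then $j<d$, and
$$\frac1{\Psi(t_j)}\leq\sum_{l>j}|c_l||\om{k_l}|\leq\frac{dK^d}{\Psi(t_{j+1})}.$$
For $N=t_{j+1}$ this gives $\log\Psi(N)\leq N^{1/4}+\log d+dD\log N\leq\sqrt N$. $\Box$

\subsection{Rotations reducibility theorem}

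At the scales of Lemma \ref{plateau} we can use a device from the Liouvillean KAM schemes of \cite{HY,KWYZ,HWZ}: a large real rotation is harmless on a sufficiently thin strip. Let $\rho\in\DC(\kappa,\tau)$, $\lambda=2\rho$ and $\alpha=1/(8\tau D)$.

\begin{prop}\label{stepU}
Let $\epsilon$ be small enough, depending on $\omega,\kappa,\tau$, and let $\epsilon^\alpha\leq s\leq1$. Suppose that $|G|_s\leq\epsilon$ and $\rho(\lambda H+G)=\rho$. There are $N\geq\epsilon^{-4\alpha}$, a map $X$ with $|X|_s\leq\epsilon^{1/3}$ and a real trigonometric polynomial $B$ such that, with $s'=\frac s4e^{-\sqrt N}$ and $\epsilon'=e^{-N^{2/3}}$,
$$(e^Xe^{BH})^*(\lambda H+G)=\lambda H+G',\qquad|G'|_{s'}\leq\epsilon',$$
and $|\operatorname{Im}B|\leq2\epsilon$ on the strip $\max_j|\operatorname{Im}\theta_j|\leq2s'$.
\end{prop}

\dem Let $K=\epsilon^{-1/(2\tau)}$. Let $\Pi$ keep the off-diagonal modes of length at most $K$, and no diagonal mode. Proposition \ref{full} applies with $\gamma=2^{-\tau}\kappa\sqrt\epsilon$. It gives $X$ and $R=bH+\off f$, where $|R|_s\leq2\epsilon$ and the modes of $f$ have length greater than $K$. The rotation number is still $\lambda/2$, so $|\hat b(0)|\leq2\sup|f|$ by \eqref{rot}.

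Take $N$ from Lemma \ref{plateau}. Then $N\geq\epsilon^{-4\alpha}$, so $s\geq N^{-1/4}$. Let
$$B=\sum_{0<|k|\leq N}\frac{\hat b(k)}{i\om k}e_k,\qquad\text{so that}\quad|B|_s\leq4\epsilon e^{\sqrt N}.$$
Since $B$ is real on $\T^d$, on the strip of width $2s'\leq s/2$ we have
$$|\operatorname{Im}B|\leq2s'\sum_k|k||\hat B(k)|e^{s|k|/2}\leq\frac{2s'}s|B|_s\leq2\epsilon .$$
By \eqref{gauge}, $G'=(b-\partial B)H+\off{e^{-iB}f}$. Both $|b-\partial B|_{s/2}$ and $|f|_{s/2}$ are $O(\epsilon e^{-sN/2})$. So $b-\partial B$ and $e^{-iB}f$ are $O(\epsilon e^{-sN/2})$ on that strip, and Cauchy's estimates for their Fourier coefficients give
$$|G'|_{s'}\leq(3/s')^de^{-N^{3/4}/2}\leq\epsilon'.\quad\Box$$

\medskip\noindent
\textbf{Proof of Theorem \ref{thmB}: }If $A$ is not elliptic, then $\rho(A)=0$, and by continuity the hypothesis $|2\rho(A+F)|\geq\kappa$ excludes all small $F$. If $A$ is elliptic, a constant conjugation makes it a multiple of $H$. So let $A$ be any multiple of $H$. By \eqref{rot}, $A+F=\lambda H+G_1$ with $|G_1|_r\leq2|F|_r$.

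Start from $s_1=\min(r,1)$ and a small $\epsilon_1=2\epsilon_0$. In Proposition \ref{stepU} we have $\epsilon'\leq\epsilon^2$ and $|\log s'|/|\log\epsilon'|\leq2N^{-1/6}\leq\alpha$. It can therefore be iterated, giving sequences $X_n,B_n,G_n,s_n,\epsilon_n$ with $|\log s_n|=o(|\log\epsilon_n|)$. Put
$$\Theta_n=\sum_{j<n}B_j,\qquad\tilde X_n=e^{\Theta_nH}X_ne^{-\Theta_nH},\qquad Y_n=e^{\tilde X_1}\cdots e^{\tilde X_{n-1}}.$$
On the strip of width $s_n$ we have $|\operatorname{Im}\Theta_n|\leq1$. By Cauchy's estimates, the $C^q$ norm of $\tilde X_n$ is $O(s_n^{-q}\epsilon_n^{1/3})$, which is summable for each $q$. So $Y_n$ converges in $C^\infty$ to some $Y$. Since $Y_ne^{\Theta_nH}=\prod_{j<n}e^{X_j}e^{B_jH}$,
$$Y_n^*(A+F)=(\lambda+\partial\Theta_n)H+e^{\Theta_nH}G_ne^{-\Theta_nH}.$$
The off-diagonal part tends to $0$, so $Y^*(A+F)$ is diagonal. $\Box$

\bigskip\noindent
\textbf{Proof of Corollary \ref{corAC}: }In the variables $(y'/\sqrt E,y)$, the equation $-y''+Vy=Ey$ is a perturbation of size $O(E^{-1/2})$ of the rotation with speed $\sqrt E$. Its rotation number $\rho(E)$ is continuous and tends to infinity. We may assume that $E_0$ is large. Then Theorem \ref{thmB} applies on the closed set
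$$\mathcal E=\{E\geq E_0:\ \rho(E)\in\DC(1,d+1)\}.$$
The complement of $\DC(1,d+1)$ has finite measure, so $\rho(\mathcal E)$ has positive measure. For $E\in\mathcal E$, apply the conjugation found at $E$ to a nearby energy $E'$. Then \eqref{rot} gives $|\rho(E')-\rho(E)|\leq C_E|E'-E|$. A function which is pointwise Lipschitz on a null set maps it to a null set, so $\mathcal E$ has positive measure (this argument is the one used in \cite{HWZ}). For $E\in\mathcal E$ all solutions are bounded, and a set of positive measure with this property carries absolutely continuous spectrum \cite{Si}. $\Box$

\section{Non reducibility without the Brjuno condition}\label{counter}

In this section we prove Theorem \ref{thmC}. Until its last paragraph $d=3$. We write $\|\cdot\|$ for the Euclidean norm, so that $\|x\|\leq|x|\leq2\|x\|$. The symbols $O$ and $o$ refer to $n\to\infty$.

\subsection{Choice of the frequency and of the rotation number}

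Choose a positive nonincreasing sequence $h'_n\to0$ with $\sum h'_n=\infty$ and $\sum_{j\leq n}h'_j=o(\varphi(n))$. For instance, let it equal $1/\ell$ on successive blocks whose lengths $\ell$ increase fast enough. Put $h_n=h'_n+2^{-n}$.

We define bases $(k_{n-1},k_n,q_n)$ of $\Z^3$, starting from $k_0=(1,0,0)$, $k_1=(N_*,1,0)$ and $q_1=(0,0,1)$, with $N_*$ a large integer. Let $N_n=\|k_n\|$, and let $m_n$ be the least odd integer with $m_n\geq e^{h_nN_n}$. At stage $n$ we write $x=x^\parallel+x^\perp$ for the orthogonal decomposition along $\R k_n$. Set
\begin{equation}\label{rec}k_{n+1}=k_{n-1}+C_nq_n+D_nk_n,\qquad q_{n+1}=q_n+m_n^{20}k_n,\end{equation}
where the even integers $C_n>0$ and $D_n$ are such that $p_n=k_{n+1}-m_nk_n$ satisfies
\begin{equation}\label{geom}m_n\sqrt{N_n}\leq\|p_n^\perp\|\leq2m_n\sqrt{N_n},\qquad\|p_n^\parallel\|\leq N_n .\end{equation}

To see that this is possible, assume inductively that $N_n\geq\max(4^{n-1}N_*,N_{n-1})$ and $\|q_n\|\leq N_n^{20}$. Then $m_n\geq e^{\sqrt{N_n}}\geq2N_n^{20}$. Also $N_n^{-1}\leq\|q_n^\perp\|\leq N_n^{20}$, since $k_n\wedge q_n$ is a non zero integer vector. So we can choose $C_n$ to get the first condition in \eqref{geom}, and then $D_n$ to get the second. As $N_{n+1}\geq(m_n-1)N_n$, the inductive bounds persist. It follows that $N_n$ grows faster than any geometric sequence, and that
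$$N_n=m_n^{o(1)},\qquad N_{n+1}\sim m_nN_n,\qquad C_n=m_n^{1+o(1)},\qquad|D_n|\leq m_n^{1+o(1)}.$$

Let $k_*=k_0+k_1$. Modulo $2$ we have $k_{n+1}\equiv k_{n-1}$, hence
$$k_*\equiv k_n+k_{n+1}\equiv p_n\pmod2 .$$
In particular no vector congruent to $k_*$ is a multiple of one of the $k_n$.

\begin{lem}\label{arith}
There is a unit vector $\omega$ such that $\xi_n=\om{k_n}$ satisfies $|\xi_n|=m_n^{-21+o(1)}$ and, for large $n$ and $x\in\Z^3$:
\begin{itemize}
\item[(a)] if $\|x\|<m_n\sqrt{N_n}$ and $x\notin\Z k_n$, then $|\om x|\geq2m_n^{-2}$;
\item[(b)] if $\|x\|\leq m_n^5$ and $x\notin\Z k_{n+1}$, then $|\om x|\geq2m_n^{-22}$;
\item[(c)] if $\|x\|\leq\sqrt{m_{n+1}}$ and $x\equiv k_*\pmod 2$, then $|\om x|\geq m_n^{-22}$.
\end{itemize}
\end{lem}

\dem For any $\omega$, let $\eta_n=\om{q_n}$ and consider the inequality
$$(I_n)\qquad\max(|\xi_{n+1}|,|\eta_{n+1}|)\leq|\xi_n| .$$
If it holds, then \eqref{rec} gives
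\begin{equation}\label{ratios}\eta_n=-(1+o(1))m_n^{20}\xi_n,\qquad\xi_{n-1}=(1+o(1))C_nm_n^{20}\xi_n .\end{equation}
So $(I_n)$ implies $(I_{n-1})$ for $n$ larger than some $n_1$ independent of $\omega$. A unit vector orthogonal to $k_{j+1}$ and $q_{j+1}$ thus satisfies $(I_n)$ for $n_1\leq n\leq j$. Let $\omega$ be a limit point of these vectors. It satisfies $(I_n)$ for all $n\geq n_1$, and $\xi_n\neq0$ because $(k_n,k_{n+1},q_{n+1})$ is a basis. Since $\prod_{j<n}m_j=m_n^{o(1)}$, \eqref{ratios} yields $|\xi_n|=m_n^{-21+o(1)}$ and $|\eta_n|=m_n^{-1+o(1)}$.

If $\|x\|\leq m_n^5$, write $x=x_1k_n+x_2k_{n+1}+x_3q_n$ with integers $x_j$. By Cramer's rule $|x_1|,|x_2|\leq m_n^7$. If $x_3\neq0$, then $|\om x|\geq|\eta_n|-2m_n^7|\xi_n|=m_n^{-1+o(1)}$. In (a), $x_3=0$ is impossible, since it would force $x_2\neq0$ and $\|x\|\geq\|p_n^\perp\|$. In (b), $x_3=0$ forces $x_1\neq0$, and then $|\om x|\geq|\xi_n|-m_n^7|\xi_{n+1}|=m_n^{-21+o(1)}$.

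For (c), use the basis $(k_n,k_{n+1},q_{n+1})$. The first coordinate of $x$ is odd and the other two have modulus at most $m_{n+1}^{1/2+o(1)}$. So $|\om x|\geq|\xi_n|-m_{n+1}^{-1/2+o(1)}=m_n^{-21+o(1)}$. $\Box$

\medskip\noindent
By (b), $\omega$ is rationally independent, and $\log\Psi(t)\leq23h_nN_n$ for $N_n\leq t<N_{n+1}$ and large $n$. Hence $\beta(\omega)=0$ and
$$\int_1^T\frac{\log\Psi(t)}{t^2}dt\leq O(1)+23\sum_{N_n\leq T}h_n=o(\varphi(T))\qquad(T\to\infty).$$
We take
$$\lambda=\tfrac12\om{k_*},\qquad A=\lambda H,\qquad\text{so that}\quad\om x-\lambda=\tfrac12\om{2x-k_*}.$$
By (c), applied with $\sqrt{m_n}<\|2x-k_*\|\leq\sqrt{m_{n+1}}$, the number $\rho(A)=\lambda/2$ belongs to $\DC(\kappa,44)$ for some $\kappa>0$.

\subsection{Choice of the weights}

Fix $r>0$, let $L=4r+2$, and let $n_0$ be large. All the estimates below are uniform in $n\geq n_0$, with constants independent of $n_0$. Define
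$$s_{n_0}=L,\qquad s_{n+1}=\max(s_n-h_{n+1},h_{n+1}).$$
Then $h_n\leq s_n\leq L$ and $2^{-n-1}\leq s_n-s_{n+1}\leq h_{n+1}$. Since $\sum h_n=\infty$,
\begin{equation}\label{often}s_n=h_n\quad\text{for infinitely many }n.\end{equation}
This is the only use we make of the divergence of the Brjuno sum.

With $\sigma_n=2^{-n-2}$ and the decomposition along $\R k_n$, let
$$w_n(x)=s_n\|x^\parallel\|+(L+s_n)\|x^\perp\|,\qquad w_n^+(x)=w_n(x)+\sigma_n\|x\| .$$
By \eqref{geom}, the angle between $k_n$ and $k_{n+1}$ is $O(N_n^{-1/2})=o(2^{-n})$. Therefore
\begin{align}
w_n(x)&\geq w_{n+1}^+(x)+\sigma_{n+1}\|x\|,\label{W1}\\
w_n(k_{n+1})&=m_nw_n(k_n)+w_n(p_n)+O(N_n),\label{W2}\\
w_n(k_{n+1})&\leq(s_{n+1}+2h_{n+1})N_{n+1}.\label{W3}
\end{align}
The rotations which will obstruct reducibility have angles
$$B_n(\theta)=2a_n\sin\langle k_n,\theta\rangle,\qquad a_n=\tfrac1{10}e^{(h_n-s_n)N_n}\leq\tfrac1{10}.$$
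We have $\partial B_n=a_n\xi_n(e_{k_n}+e_{-k_n})$ and, using \eqref{W3} for the last bound,
\begin{equation}\label{Bn}\frac{m_n}{20}\leq a_ne^{w_n(k_n)}\leq\frac{m_n}{10},\qquad|B_n|_{w_n}\leq\frac{m_n}5,\qquad|\partial B_{n+1}|_{w_n}\leq m_{n+1}^{-17}.\end{equation}
Finally let
$$\epsilon_n=\exp(-m_nN_n^{1/4}),\qquad K_n=m_nN_n^{1/3},\qquad J_n=4^n .$$
Since $\log m_{n+1}\geq2^{-n-2}m_nN_n$, these scales are ordered as follows:
\begin{equation}\label{scales}(20J_n)^{J_nm_n}=\epsilon_n^{-o(1)},\qquad e^{-\sigma_nK_n}\leq\epsilon_n^5,\qquad\epsilon_n^{-1}=m_{n+1}^{o(1)}.\end{equation}
In particular, fixed powers of $m_n$ and of $e^{m_n}$ are $\epsilon_n^{-o(1)}$.

\medskip\noindent
\textbf{Notation:} In the next two subsections we drop the index $n$, and write $k',m',N',\xi',K'$ for the quantities of index $n+1$.

\subsection{Transfer of a harmonic to the next resonance}

For $0\leq j\leq J$ let
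$$l_j=\tfrac12(k_*+p)-jp\in\Z^3,\qquad g_j=e^{-w(l_j)}e^{-iB}e_{l_j}.$$
Then $|g_j|_w\leq e^{m/5}$. The modes of $g_j$ are the $x=l_j+qk$, $q\in\Z$. Since $\om p=\xi'-m\xi$, they satisfy
$$\om x-\lambda=\xi(\nu_j+q),\qquad\nu_j=(j-\tfrac12)(m-\xi'/\xi).$$
As $m$ is odd, $|\nu_j+q|\geq2/5$ for all $q$. So $\hat v_j(x)=\hat g_j(x)/(\om x-\lambda)$ defines a solution of $(-i\partial-\lambda)v_j=g_j$, with $|v_j|_w\leq\epsilon^{-o(1)}$.

\begin{lem}\label{transfer}
For $1\leq j\leq J$, let $\kappa_j$ be $e^{w(jk')}$ times the Fourier coefficient of $v_0\bar g_j+\bar v_jg_0$ at $jk'$. Then $|\kappa_j|\geq\epsilon^{o(1)}$, uniformly in $j$.
\end{lem}

\dem The contributions of $v_0\bar g_j$ and $\bar v_jg_0$ to $\kappa_j$ are
$$e^{w(jk')}\sum_x\frac{\hat g_0(x)\overline{\hat g_j(x-jk')}}{\om x-\lambda}\quad\text{and}\quad e^{w(jk')}\sum_x\frac{\hat g_0(x)\overline{\hat g_j(x-jk')}}{\om x-\lambda-j\xi'} .$$
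They differ by at most $9J|\xi'|\xi^{-2}|g_0|_w|g_j|_w\leq\epsilon$. It is thus enough to bound the first one from below.

Write $v_0\bar g_j=e^{-w(l_0)-w(l_j)}e_{jp}\,u$, where $u=e^{w(l_0)}e^{iB}e_{-l_0}v_0$. Then $(-i\partial+\nu_0\xi-\partial B)u=1$. So the coefficients of $\xi u=\sum_qc_qe_{qk}$ satisfy
$$(\nu_0+q)c_q-a(c_{q-1}+c_{q+1})=\begin{cases}1&\text{if }q=0,\\0&\text{if }q\neq0.\end{cases}$$
For $q\neq0$ this gives $|c_q|\leq\frac14(|c_{q-1}|+|c_{q+1}|)$. The bounded sequence $|c_q|$ is therefore convex on each of the half-lines $q\geq0$ and $q\leq0$, hence nonincreasing in $|q|$ on each of them. Recall that $\nu_0=-m/2+o(1)$. The recurrence now gives
$$1\leq(|\nu_0|+2a)|c_0|\leq m|c_0|,\qquad a|c_{q-1}|\leq(|\nu_0+q|+a)|c_q|\leq jm|c_q|$$
for $1\leq q\leq jm$. Thus $|c_{jm}|\geq m^{-1}(a/jm)^{jm}$.

Since $jk'=jp+jmk$, the first contribution equals $e^{w(jk')-w(l_0)-w(l_j)}c_{jm}/\xi$. We have $w(l_0)+w(l_j)=jw(p)+O(1)$. By \eqref{W2}, \eqref{Bn} and \eqref{scales}, its modulus is at least
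$$\frac{e^{-O(jN)}}m\Big(\frac{ae^{w(k)}}{jm}\Big)^{jm}\geq\frac{e^{-O(JN)}}m(20J)^{-Jm}=\epsilon^{o(1)}.\quad\Box$$

\subsection{The inductive step}

\Def A trigonometric polynomial $A_n:\T^3\to su(1,1)$ and a map $Z_n:\T^3\to SU(1,1)$ satisfy $(\mathcal H_n)$ if
$$Z_n^*A_n=(\lambda+\partial B_n)H+G_n,\qquad|G_n|_{w_n}\leq\epsilon_n^4,\qquad|Z_n|_{w_n^+}\leq m_n .$$

\begin{prop}\label{ind}
If $n_0$ is large, $n\geq n_0$ and $(\mathcal H_n)$ holds, there are $A_{n+1}$ and
$$Z_{n+1}=Z_ne^{B_nH}e^{X_n}e^{X'_n}e^{\tilde B_nH}$$
which satisfy $(\mathcal H_{n+1})$ and:
\begin{enumerate}
\item $|A_{n+1}-A_n|_r\leq2\epsilon_n$;
\item $X_n$ and $X_n'$ have $w_{n+1}^+$-norm at most $\sqrt{\epsilon_n}$;
\item $\tilde B_n$ is real, its modes lie in $\Z k_{n+1}$, and $\tilde B_n$ and $\partial\tilde B_n$ have $w_{n+1}^+$-norm at most $m_{n+1}^{-2}$.
\end{enumerate}
\end{prop}

\dem \textbf{First step: a family of perturbations.} Let $t_0=\epsilon$. The parameters are $\mu\in\R$ and $t_1,\dots,t_J\in\C$, subject to
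\begin{equation}\label{box}|\mu|\leq\epsilon^{7/4},\qquad|t_j|\leq\epsilon^{3/2}\quad(1\leq j\leq J).\end{equation}
Let $\tilde Z$ be the part of the Fourier series of $Z=Z_n$ with $\|x\|\leq K$, and let $\tilde Z^\sharp$ be its adjugate matrix. Set
$$f=\sum_{j=0}^Jt_je^{-w(l_j)}e_{l_j},\qquad P=\tilde Z\off f\tilde Z^\sharp .$$
Since $\tilde Z$ has the form $\left(\begin{smallmatrix}y&z\\ \bar z&\bar y\end{smallmatrix}\right)$, $P$ is an $su(1,1)$-valued trigonometric polynomial. By \eqref{geom}, $\|l_j\|\geq m\sqrt N/3$ and $w(l_j)\geq L\|l_j^\perp\|\geq(2r+1)\|l_j\|$. Hence
\begin{equation}\label{Psmall}|P|_r\leq m^2e^{4rK}(J+1)\,\epsilon\,e^{-m\sqrt N/3}\leq\epsilon .\end{equation}
Moreover $|Z-\tilde Z|_w\leq m\epsilon^5$ by \eqref{scales}, so $|Z^{-1}PZ-\off f|_w\leq\epsilon^4$. With $g=\sum t_jg_j$, formula \eqref{gauge} gives, in the norm $|\cdot|_w$,
$$(Ze^{BH})^*(A_n+P+\mu H)=\lambda H+G,\qquad G=\off g+\mu W+O(\epsilon^{4-o(1)}).$$
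Here $W=e^{-BH}Z^{-1}HZe^{BH}$ has norm $\epsilon^{-o(1)}$, so that $|G|_w\leq\epsilon^{1-o(1)}$. The diagonal part of $W$ is $\chi H$, where $\chi=|Z_{11}|^2+|Z_{12}|^2\geq1$. As $|\chi|_{w^+}\leq m^2$ and $N'\geq K$,
\begin{equation}\label{chi}\hat\chi(0)\geq1,\qquad|\hat\chi(jk')|e^{w(jk')}\leq\epsilon^4\quad(j\neq0).\end{equation}

\medskip\noindent
\textbf{Second step: prescribing the first $J$ harmonics of $k'$.} Let $\Pi$ keep all modes with $\|x\|\leq m^4$, except the diagonal modes in $\Z k'$. By Lemma \ref{arith}(b), applied to $x$ and to $2x-k_*$, Proposition \ref{full} holds for $\lambda H$ with $\gamma=m^{-22}$. It gives $X$ and $R$, of norm at most $\epsilon^{1-o(1)}$ and continuous in the parameters. Let $bH$ be the diagonal part of $R$, and let $\Phi_j=e^{w(jk')}\hat b(jk')$.

We compute $\Phi_j$ by \eqref{second}. The modes of $g_j$ with $\|x\|>m^4$ come from the terms of order at least $m^2$ in the series of $e^{-iB}$. Their total norm is at most $e^{-m^2}\leq\epsilon^4$. So, with $v=\sum t_jv_j$ and up to errors $O(\epsilon^{7/4-o(1)})$, both $G$ and $\Pi G$ equal $\off g$, and $X_1$ equals $\off{-iv}$. The quadratic term in \eqref{second} is therefore
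$$-\tfrac12\big[\off{-iv},\off g\big]+O(\epsilon^{11/4-o(1)})=(v\bar g+\bar vg)H+O(\epsilon^{11/4-o(1)}).$$
Now
$$v\bar g+\bar vg=\sum_{j_1,j_2}t_{j_1}\bar t_{j_2}(v_{j_1}\bar g_{j_2}+\bar v_{j_2}g_{j_1}),$$
and the term $(j_1,j_2)$ has its modes in $(j_2-j_1)p+\Z k$. It contributes to the mode $jk'$ only if $j_2-j_1=j$. The terms with $j_1,j_2\geq1$ add up to $O(\epsilon^{3-o(1)})$. Together with \eqref{chi}, this gives
$$\Phi_0=\mu\hat\chi(0)+O(\epsilon^{2-o(1)}),\qquad\Phi_j=\epsilon\kappa_j\bar t_j+O(\epsilon^{11/4-o(1)})\quad(1\leq j\leq J).$$

Let $T_1=e^{w(k')}a_{n+1}\xi'$ and $T_j=0$ for $j\geq2$. By \eqref{Bn} and \eqref{scales}, $|T_1|\leq\epsilon^3$. Consider the continuous map
$$\mu\mapsto\mu-\frac{\Phi_0}{\hat\chi(0)},\qquad \bar t_j\mapsto\bar t_j-\frac{\Phi_j-T_j}{\epsilon\kappa_j}.$$
By Lemma \ref{transfer}, its components are $O(\epsilon^{2-o(1)})$ and $O(\epsilon^{7/4-o(1)})$ respectively. So it sends the compact convex set \eqref{box} into itself, and has a fixed point by Brouwer's theorem. We fix the parameters at that point.

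Then $G'=R-\partial B_{n+1}H$ has $w$-norm at most $1$, and all its modes satisfy $\|x\|>JN'$. By \eqref{W1},
$$|G'|_{w_{n+1}^+}\leq e^{-\sigma_{n+1}JN'}\leq m'^{-50}.$$

\medskip\noindent
\textbf{Third step: reaching the next scale.} All norms are now taken with the weight $w_{n+1}^+$. The map $Z'=Ze^{BH}e^X$ has norm at most $2me^m=m'^{o(1)}$. For real $\mu'$ with $|\mu'|\leq m'^{-25}$,
$$Z'^*\big(A_n+P+(\mu+\mu')H\big)=\lambda H+G'',$$
$$G''=\partial B_{n+1}H+G'+\mu'Z'^{-1}HZ',$$
and $G''$ has norm at most $2m'^{-17}$. Let $\Pi'$ keep all modes with $\|x\|\leq K'$, except the diagonal modes in $\Z k'$. By Lemma \ref{arith}(a) at index $n+1$, Proposition \ref{full} holds with $\gamma=m'^{-2}$. It gives $X'$, of norm at most $4m'^{-15}$, and a remainder $b'H+R'$. Here the modes of $b'$ lie in $\Z k'$, and those of $R'$ satisfy $\|x\|>K'$. By \eqref{first},
$$|b'-\partial B_{n+1}|_{w_{n+1}^+}\leq m'^{-24},\qquad\hat b'(0)=\mu'\hat\chi'(0)+O(m'^{-32}),$$
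where $\chi'=|Z'_{11}|^2+|Z'_{12}|^2\geq1$. By the intermediate value theorem we can choose $\mu'$ so that $\hat b'(0)=0$. The solution with zero mean of $\partial\tilde B=b'-\partial B_{n+1}$ then has norm at most $m'^{-24}/|\xi'|\leq m'^{-2}$.

Let $A_{n+1}=A_n+P+(\mu+\mu')H$ and $Z_{n+1}=Z'e^{X'}e^{\tilde BH}$. The norm of $Z_{n+1}$ is at most $m'$. By \eqref{gauge} the new error is $G_{n+1}=e^{-\tilde BH}R'e^{\tilde BH}$, so
$$|G_{n+1}|_{w_{n+1}}\leq2|R'|_{w_{n+1}}\leq e^{-\sigma_{n+1}K'}\leq\epsilon_{n+1}^4 .$$
This proves $(\mathcal H_{n+1})$. Property 1 follows from \eqref{Psmall}, and properties 2 and 3 have been obtained along the way. $\Box$

\subsection{Non reducibility theorem}

\textbf{Proof of Theorem \ref{thmC}: }The pair $A_{n_0}=(\lambda+\partial B_{n_0})H$, $Z_{n_0}=Id$ satisfies $(\mathcal H_{n_0})$. Since $w_{n_0}(k_{n_0})=LN_{n_0}\geq r|k_{n_0}|$, we have $|\partial B_{n_0}|_r\leq m_{n_0}|\xi_{n_0}|$. By Proposition \ref{ind}, $A_n$ converges in $C^\omega_r$ to $A+F$, where
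$$|F|_r\leq m_{n_0}|\xi_{n_0}|+2\sum_{n\geq n_0}\epsilon_n .$$
This is as small as we wish when $n_0$ is large.

Let $\Theta_n=\sum_{n_0\leq j<n}(B_j+\tilde B_j)$ and $Y_n=Z_ne^{-\Theta_nH}$. Then
$$Y_{n+1}=Y_n\,e^{(\Theta_n+B_n)H}e^{X_n}e^{X'_n}e^{-(\Theta_n+B_n)H},$$
$$Y_n^*A_n=(\lambda+\partial\Theta_n+\partial B_n)H+e^{\Theta_nH}G_ne^{-\Theta_nH}.$$
The diagonal factors are unitary on the real torus. So $Y_n$ converges uniformly to some $Y$ by the first identity, and $\partial Y_n$ converges uniformly by the second. In the limit,
$$Y^*(A+F)=(\lambda+b)H,\qquad b=\sum_{n\geq n_0}(\partial B_n+\partial\tilde B_n).$$
The map $Y$ is homotopic to a constant and $\hat b(0)=0$, so $\rho(A+F)=\lambda/2=\rho(A)$. The $k_n$ are pairwise non proportional, so $\hat b(k_n)/\xi_n=a_n+O(m_n^{-2})$. By \eqref{often},
\begin{equation}\label{obst}\limsup_{n\to\infty}|\hat b(k_n)/\xi_n|=\tfrac1{10}.\end{equation}

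Suppose that $Z^*(A+F)$ is constant for some continuous $Z:2\T^d\to GL(2,\C)$. Let $\zeta$ be an eigenvector of this constant, with eigenvalue $c$. One of the components $y$ of $Y^{-1}Z\zeta$ is not identically zero, and it satisfies
$$\partial y=\big(\pm\tfrac i2(\lambda+b)-c\big)y .$$
The zero set of $y$ is closed and invariant, hence empty by minimality. So $y=e^{i\langle x,\theta\rangle/2+\psi}$, with $x\in\Z^d$ and $\psi$ continuous on $2\T^d$, and $\partial\psi\mp\frac i2b$ is constant. Thus $|\hat\psi(k_n)|=\frac12|\hat b(k_n)/\xi_n|$. By \eqref{obst}, this contradicts the Riemann-Lebesgue lemma.

Finally let $d>3$. By the Borel-Cantelli lemma, for almost every choice of $(\omega_4,\dots,\omega_d)$ there is $c'>0$ such that $|\om x|\geq c'|x|^{-d-1}$ whenever $(x_4,\dots,x_d)\neq0$. For such a choice $\beta(\omega)$ is still $0$, the Brjuno integral changes by a bounded amount, and $\lambda/2$ is still diophantine. We regard $F$, $Y$ and $b$ as functions on $\T^d$, and the preceding paragraph applies unchanged. $\Box$

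\end{document}
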